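# Volatility Functionals under Dependent and Endogenous Noise: Minimax Rates and Efficient Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper finds the minimax rate for smooth volatility functionals of a multivariate Itô semimartingale observed with jumps and with noise that may be serially dependent, nonstationary and driven by the price itself. The rate is an explicit function of how well partial sums of the noise can be forecast. It equals $n^{-1/4}$ if and only if these forecasts are bounded. For general short-memory noise it is $n^{-1/5}$ when the noise is exogenous and $n^{-1/6}$ otherwise. When the forecasts converge, a stable central limit theorem holds with an estimable variance. This variance is the efficiency bound for Gaussian noise with the same long-run covariances. In several dimensions it depends on a lead–lag matrix that is absent from the known bounds.

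## 1. Introduction

The object of inference is the integrated volatility functional
$$S(g)=\int_0^1 g(c_t)\,dt,\tag{1.1}$$
where $c$ is the spot covariance of a $d$-dimensional Itô semimartingale and $g$ is a real $C^3$ function on the positive definite matrices. The data are $n$ noisy observations.

Jacod and Rosenbaum [16] solved this problem without noise. Chen [9] obtained a central limit theorem (CLT) at rate $n^{-1/4}$ under conditionally white noise, and left both colored noise and efficiency open. Colored noise matters because its empirical autocorrelations decay slowly [14].

For linear $g$, many estimators tolerate dependent noise [1, 7, 11, 15, 20, 21, 28]. The closest to ours are the flat-top realized kernels of Varneskov [28], which also allow an endogenous component. These works give sufficient conditions within particular noise models. The lower bounds in [6, 12, 23, 25] concern independent noise, and [10] treats identifiability in a different, continuous-time noise model. To our knowledge it has not been determined, even for integrated volatility, how much dependence the rate $n^{-1/4}$ can bear, or what replaces that rate when it fails.

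Let $\Lambda(m)$ bound the $L^2$ norm of the forecast of the sum of the next $m$ noise terms. The results are as follows.

- *Minimax rate.* The rate is $\sqrt{H/n}$, where $H^2\asymp n\Lambda(H)$. A second equation gives the rate for exogenous noise (Theorem 1).
- *Threshold.* In both cases $n^{-1/4}$ is attainable exactly when $\Lambda$ is bounded.
- *Short memory.* The rates $n^{-1/6}$ of two-scale estimators [29] and $n^{-1/5}$ of positive semidefinite kernels [5] are usually seen as suboptimal. They are the minimax rates when partial sums of the noise are only known to be of order $\sqrt m$ (Corollary 1).
- *Inference.* Under Gordin's condition [13], that the forecasts converge, a feasible CLT holds for every smooth $g$. It needs no mixing or linear structure (Theorem 2).
- *Efficiency.* The asymptotic variance equals a local minimax bound, which we derive for endogenous noise (Theorem 3).

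## 2. Setting

### 2.1. Model

The efficient price is
$$X_t=X_0+\int_0^tb_u\,du+X^c_t+J_t,\qquad X^c_t=\int_0^t\sigma_u\,dW_u,\qquad c=\sigma\sigma^\top.$$
The jumps $J$ have activity index at most $r<1$. The volatility is $1/2$-Hölder in mean square. It may jump and may be correlated with $W$. Appendix A gives the precise assumptions.

### 2.2. Observations

We observe $Y_i=X_{i/n}+\varepsilon_i$ for $i=1,\dots,n$. The noise may depend on $n$, and we put $\varepsilon_i=0$ for $i>n$. Let $E_i$ be the conditional expectation given all information at time $i/n$, and write
$$\Sigma_{i,m}=\varepsilon_{i+1}+\dots+\varepsilon_{i+m}.$$
Let $\Lambda:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\Lambda(1)>0$. Set $q=8/(1-r)$. The noise class is defined by
$$\|E_i\Sigma_{i,m}\|_2\le\Lambda(m),\qquad \|\Sigma_{i,m}\|_q\le L\sqrt m\,\tau(m),\qquad \tau(m)=\sum_{1\le2^j\le m}2^{-j/2}\Lambda(2^j).\tag{2.1}$$
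The second bound is a moment condition. Up to the constant, it is automatic when the first holds in $L^q$ and $\|\varepsilon_i\|_q\le\Lambda(1)$ (Lemma 2).

### 2.3. Notations

We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|_p$ for $L^p$ norms, and $\Delta_iU=U_i-U_{i-1}$. Continuous-time processes are sampled at the times $i/n$, called ticks. The set of symmetric matrices with eigenvalues in $[1/L,L]$ is $\mathcal C_L$.

## 3. Methods

The method has four components:

1. local realized kernels that are flat at the origin, to remove the noise;
2. clipping, to remove the jumps;
3. a midpoint correction, to remove the nonlinearity bias;
4. a locally estimated matrix kernel, for efficiency.

The first comes from [4, 28]. The third is a second-order correction by sample splitting, in the spirit of [8]. The fourth follows the local weighting of [2, 6, 25].

### 3.1. Building blocks

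Fix even, smooth, nonnegative functions $\psi,\chi$ supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(x-j)=1$ and $\chi=1$ on $[-\frac12,\frac12]$. For a bandwidth $H\in[5,2^{-10}n]$ put
$$h=H/n,\quad M=\lceil h^{-2/5}\rceil,\quad T=Mh,\quad N=\lfloor1/T\rfloor-2,\quad \eta=(1-r)/5.$$

A *kernel of order $\ell$* is a smooth $K:\mathbb R\to\mathbb R^{d\times d}$ supported in $[-\ell,\ell]$, with $K(-x)=K(x)^\top$ and $\|K\|_{C^6}\le C\ell^6$. It is *flat* if it is constant on $|x|\le1/(2\ell)$. Define
$$Q_j(K;U,V)=\sum_{i,l}\psi(i/H-j)\,\Delta_iU^\top K\Big(\frac{i-l}H\Big)\Delta_lV,\qquad Q_j(K;U)=Q_j(K;U,U).$$
Block $k$ consists of the indices $kM\le j<(k+1)M$. With $\mathrm{cl}$ the projection onto $[-h^{1-2\eta},h^{1-2\eta}]$, set
$$\widehat Q_k(K)=\sum_{j\in\text{block }k}\mathrm{cl}\,Q_j(K;Y),\qquad 1\le k\le N.$$

Define symmetric matrices $c^\circ_k,\widehat\gamma_k$ and an antisymmetric matrix $\widehat A_k$ by
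$$\operatorname{tr}(Fc_k^\circ)=\frac{\widehat Q_k(\chi F)}T,\qquad \operatorname{tr}(F'\widehat A_k)=\frac{\widehat Q_k(x\chi F')}T,\qquad \operatorname{tr}(F\widehat\gamma_k)=-\frac{\widehat Q_k(x^2\chi F)}{2T}.$$
Here $F$ and $F'$ run through fixed orthonormal bases of the symmetric and the antisymmetric matrices. The spot estimator $\widehat c_k$ is the projection of $c_k^\circ$ onto $\mathcal C_{2L}$.

### 3.2. The estimator

**Definition 1.** Let $G_k=\nabla g\big((\widehat c_{k-4}+\widehat c_{k-2})/2\big)$, a symmetric matrix, and
$$\widehat S=\sum_{k=5}^N\Big\{Tg(\widehat c_{k-4})-T\operatorname{tr}(G_k\widehat c_{k-4})+\widehat Q_k(K_k)\Big\}.\tag{3.1}$$
The *basic estimator* $\widehat S(H)$ uses $K_k=\chi G_k$. The *efficient estimator* $\widehat S^*$ uses $H=\sqrt n$ and the kernels (4.4).

### 3.3. Choosing tuning parameters

Let $H_n$ be the smallest power of two satisfying
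$$H^2\ge n\Lambda(H)\quad\text{(general noise)},\qquad H^2\ge n\{\tau(H)\Lambda(H)\}^{2/3}\quad\text{(exogenous noise)}.\tag{3.2}$$

The intuition is as follows. A smoothed return has size $\sqrt h$, and so does the sampling error of (3.1). The noise splits into a martingale difference, which a flat kernel ignores on average, and a forecastable part whose local average has size $\Lambda(H)/H$. The product of the latter with the return gives a relative bias $\Lambda(H)/(H\sqrt h)$. For exogenous noise only its product with the noise survives. Each condition in (3.2) makes the bias $O(\sqrt h)$.

## 4. Asymptotics

### 4.1. Elements

Under Assumption A-G, returns and noise have a joint local long-run covariance matrix $\Omega_t$. Write
$$\Omega=\begin{pmatrix}c&\rho\\ \rho^\top&\gamma\end{pmatrix},\qquad A=\rho^\top-\rho,\qquad \theta(\Omega)=(c,A,\gamma),\qquad \theta_t=\theta(\Omega_t).$$
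The set $\Theta=\{\theta(\Omega):\Omega\in\mathcal C_L\}$ is compact and convex. The matrix $A$ describes the lead–lag pattern created by endogenous noise; see [18] for a related model.

For $\dot\theta=(\dot c,\dot A)$ with $\dot c$ symmetric and $\dot A$ antisymmetric, put
$$f(u)=c+\mathrm iuA+u^2\gamma,\qquad \dot f(u)=\dot c+\mathrm iu\dot A,\qquad \mathcal I_\theta(\dot\theta_1,\dot\theta_2)=\frac1{4\pi}\int_{\mathbb R}\operatorname{tr}(f^{-1}\dot f_1f^{-1}\dot f_2)\,du.\tag{4.1}$$
We have $f=p\Omega p^*\succeq(1+u^2)I/L$ with $p=(I,\mathrm iuI)$, so $\mathcal I_\theta$ is an inner product. Given a symmetric $G$, let $\dot\theta$ solve
$$\mathcal I_\theta(\dot\theta,\dot\theta_1)=\operatorname{tr}(G\dot c_1)\quad\text{for all }\dot\theta_1.\tag{4.2}$$
Define $v(\theta,G)=\mathcal I_\theta(\dot\theta,\dot\theta)$ and
$$V(g)=\int_0^1v(\theta_t,\nabla g(c_t))\,dt,\qquad K_{\theta,G}(x)=\frac1{4\pi}\int_{\mathbb R}e^{\mathrm iux}f^{-1}\dot ff^{-1}\,du.\tag{4.3}$$

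To flatten $K=K_{\theta,G}$, let $K^\sharp(x)=K(\operatorname{sgn}(x)(|x|-2/\ell)_+)$ and
$$K^{[\ell]}(x)=\chi(x/\ell)\int K^\sharp(x-y/\ell)\psi(y)\,dy.$$
Let $\widehat\theta_k$ be the projection of $(\widehat c_k,\widehat A_k,\widehat\gamma_k)$ onto $\Theta$. The efficient estimator uses
$$K_k=K^{[\ell_n]}_{\widehat\theta_{k-4},G_k}.\tag{4.4}$$
Here $\ell_n\to\infty$ and $\ell_n^a\omega_n\to0$ for every $a$, where $\omega_n=\omega(\lceil n^{1/4}\rceil)+n^{-1/8}$ and $\omega$ is the tail bound in A-G. Such a sequence always exists. If $\omega$ decays like any negative power, $\ell_n=\lceil\log n\rceil$ will do.

### 4.2. The formal results

**Theorem 1.** *Let $g$ be nonconstant on $\mathcal C_L$. Let $\mathcal P_n$ be the class of all models satisfying A-X and A-$\Lambda$, or its subclass with exogenous noise. With the corresponding $H_n$ from (3.2),*
$$\inf_{\widetilde S}\ \sup_{\mathcal P_n}E|\widetilde S-S(g)|\asymp\sqrt{H_n/n},$$
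*where the infimum is over all estimators. The lower bound also holds in probability. If $\Lambda(m)=o(m)$, then $\widehat S(H_n)$ attains the rate.*

In either class, therefore, **the rate is $n^{-1/4}$ if and only if $\Lambda$ is bounded**. Uniformly consistent estimation is possible if and only if $\Lambda(m)=o(m)$. For $\Lambda(m)\asymp m^\kappa$ the rates are:

| | general noise | exogenous noise |
|---|---|---|
| $0\le\kappa<1/2$ | $n^{-(1-\kappa)/(4-2\kappa)}$ | $n^{-(3-2\kappa)/(12-4\kappa)}$ |
| $\kappa=1/2$ | $n^{-1/6}$ | $(n/\log n)^{-1/5}$ |
| $1/2<\kappa<1$ | $n^{-(1-\kappa)/(4-2\kappa)}$ | $n^{-(2-2\kappa)/(7-4\kappa)}$ |

**Corollary 1.** *Replace A-$\Lambda$ by the single condition $\|\Sigma_{i,m}\|_q\le L\sqrt m$. The minimax rate is then $n^{-1/6}$ for general noise and $n^{-1/5}$ for exogenous noise.*

**Corollary 2.** *There is one estimator, using neither $\Lambda$ nor exogeneity, whose error is $O_p(\sqrt{H_n/n}\,\log^2n)$ uniformly over each class in Theorem 1 with $\Lambda(m)=o(m)$.*

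**Theorem 2.** *Under A-X and A-G,*
$$n^{1/4}\big(\widehat S^*-S(g)\big)\longrightarrow\mathcal{MN}(0,V(g))\qquad\mathcal G_1\text{-stably in law}.$$

For the matching lower bound, let $\Omega_t$ be a deterministic Lipschitz path in the interior of $\mathcal C_L$. Let $\dot\theta_t$ solve (4.2) at $(\theta_t,\nabla g(c_t))$. For $z\in\mathbb R$, let $P^n_z$ be the Gaussian model
$$\binom{X_t}{\Xi_t}=\int_0^t\big(\Omega_u+zn^{-1/4}\dot\Omega_u\big)^{1/2}dW_u,\qquad\varepsilon_i=\sqrt n\,\Delta_i\Xi,\qquad\dot\Omega=\begin{pmatrix}\dot c&-\dot A/2\\ \dot A/2&0\end{pmatrix}.$$
Write $S_z$ for the value of (1.1) in this model.

**Theorem 3.** *Suppose $V(g)>0$. The family $(P_z^n)$ is locally asymptotically normal with information $V(g)$. For all estimators $\widetilde S$ and every symmetric bowl-shaped loss $w$,*
$$\sup_{I\text{ finite}}\liminf_n\max_{z\in I}E_z\,w\big(n^{1/4}(\widetilde S-S_z)\big)\ge E\,w\big(\mathcal N(0,V(g))\big).$$
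*Moreover $n^{1/4}(\widehat S^*-S_z)\to\mathcal N(0,V(g))$ under every $P^n_z$. So $\widehat S^*$ attains the bound for bounded continuous $w$.*

### 4.3. Confidence intervals

**Corollary 3.** *Under A-X and A-G, $\widehat V=T\sum_{k=5}^Nv(\widehat\theta_{k-4},G_k)$ converges in probability to $V(g)$. On the event $\{V(g)>0\}$,*
$$n^{1/4}\widehat V^{-1/2}\big(\widehat S^*-S(g)\big)\longrightarrow\mathcal N(0,1).$$

## 5. Applications

### 5.1. Functionals

The theorems cover quarticity, realized Laplace transforms, integrated betas and integrated precision matrices. The leading martingale in the proof is linear in $g$, so Theorem 2 holds jointly for several functionals.

### 5.2. White and mixing noise

Conditionally white noise as in [9], if bounded in $L^q$, satisfies (2.1) with constant $\Lambda$.

Next let $\varepsilon_i=\varsigma_{i/n}e_i$, as in [15]. Here $\varsigma$ is bounded, càdlàg and $(\mathcal G_t)$-adapted. The sequence $e$ is centered, stationary, in $L^q$ and independent of $\mathcal G_1$.

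It suffices that the $\rho$-mixing coefficients $\varrho_l$ of $e$ are summable. Then A-G(i) holds with $\omega(m)=C\sum_{l>m}\varrho_l$, the moment bound being Shao's inequality [26] applied conditionally on $\mathcal G_1$. To get the limits in A-G(ii), freeze $\varsigma$ on each cell, drop the first $\sqrt s$ terms and use mixing. This gives $\beta=0$ and $\gamma_t=\varsigma_t\gamma_e\varsigma_t^\top$, where $\gamma_e$ is the long-run covariance of $e$.

### 5.3. Endogenous moving averages

Let $\varepsilon_i=\sum_{l\ge0}\Phi_lu_{i-l}$, where $u$ is any martingale difference array bounded in $L^q$. It may contain the rescaled returns $\sqrt n\Delta_iX^c$. Suppose $|\Phi_l|\le C(1+l)^{-a}$.

If $a>3/2$, the partial sums of $\varepsilon$ and of $(\sum_l\Phi_l)u$ differ by $O(1)$ in $L^q$. Condition A-G(i) holds with $\omega(m)=C(1+m)^{3/2-a}$, and the limits in A-G(ii) exist if they do for $u$.

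If $1/2<a<3/2$, Burkholder's inequality gives (2.1) with $\kappa=3/2-a$. The rate is then $n^{-(2a-1)/(4a+2)}$. The least favorable noise of Section C.1 is a moving average with coefficients of order $H^{-a}e^{-l/H}$, so this rate is optimal within the class. The critical decay exponent is thus $3/2$.

## 6. Discussions

### 6.1. The efficiency bound

For $d=1$ we have $v=8\gamma^{1/2}c^{3/2}g'(c)^2$, as in [25] with $\gamma$ the long-run variance.

If $A=0$, the directions $\dot c$ and $\dot A$ are orthogonal by parity in $u$. Robustness to endogeneity then costs nothing compared with the independent case [6].

Otherwise the bound changes. Take $d=2$, $c=\gamma=I$, $A^{12}=a\in(-2,2)$ and $g=\operatorname{tr}$. The eigenvalues of $f$ are $1+u^2\pm au$, and (4.2) gives $v=16\sqrt{1-a^2/4}$.

Theorem 3 is a worst-case statement over noise laws with given long-run covariances. It does not exclude gains for a particular non-Gaussian law.

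### 6.2. Scope

The condition $\omega\to0$ cannot be weakened to boundedness if the CLT is to hold locally uniformly (Section C.1). We assume regular synchronous sampling, bounded coefficients and a known eigenvalue bound $L$. For unbounded $\Lambda$ we give rates but no limit law. Finite-sample behavior is not studied.

## Appendix A. Assumptions

Let $W$ be a Brownian motion and $\mathfrak p$ a Poisson random measure with intensity $dt\otimes\lambda(dx)$. Let $(\mathcal G_t)$ be the filtration generated by them and an independent $\sigma$-field $\mathcal G_0$.

For each $n$ there is a filtration $\mathcal F_t\supset\mathcal G_t$ such that the increments of $(W,\mathfrak p)$ after $t$ are independent of $\mathcal F_t$, and $\varepsilon_i$ is $\mathcal F_{i/n}$-measurable. Thus $E_i=E(\cdot\mid\mathcal F_{i/n})$.

The noise is *exogenous* if $\mathcal F_t=\mathcal G_t\vee\mathcal E_t$ for a filtration $(\mathcal E_t)$ independent of $\mathcal G_1$, and $\varepsilon_i$ is $\mathcal E_{i/n}$-measurable. Fix $L>1$ and $r\in[0,1)$.

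**Assumption A-X.** The process $X$ and its coefficients are $(\mathcal G_t)$-adapted, and $J=\int\delta\,d\mathfrak p$ with $\delta$ predictable. With the convention $0^0=0$,
$$|b_t|\le L,\qquad c_t\in\mathcal C_L,\qquad\int(|\delta(t,x)|^r\wedge1)\lambda(dx)\le L,\qquad E|b_t-b_{t'}|+\|c_t-c_{t'}\|_2\le L|t-t'|^{1/2}.$$

**Assumption A-$\Lambda$.** The bounds (2.1) hold for all $i\ge0$ and $m\ge1$.

**Assumption A-G** (used only for the CLT).

(i) There is a finite sequence $\omega(m)\downarrow0$ such that, for all $n$ and all $i,m,m'\ge0$,
$$\|E_i\Sigma_{i+m,m'}\|_2\le\omega(m),\qquad\|\Sigma_{i,m}\|_q\le L\sqrt m.$$

(ii) For some $\alpha\in(0,\frac12)$, cut the ticks into *cells* of length $s=\lfloor n^\alpha\rfloor$ and duration $\Delta=s/n$. Put
$$\zeta_\nu=s^{-1/2}\Sigma_{(\nu-1)s,s},\qquad B_\nu=\Delta^{-1/2}(W_{\nu\Delta}-W_{(\nu-1)\Delta}),\qquad E^\nu=E_{(\nu-1)s}.$$
There are bounded càdlàg $(\mathcal G_t)$-adapted processes $\beta,\gamma$ with
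$$\Delta\sum_{\nu\le1/\Delta}E\Big(\big|E^\nu\zeta_\nu\zeta_\nu^\top-\gamma_{(\nu-1)\Delta}\big|+\big|E^\nu\zeta_\nu B_\nu^\top-\beta_{(\nu-1)\Delta}\big|\Big)\to0.$$
The process $\sigma$ is càdlàg, and $\Omega_t$, formed with $\rho=\sigma\beta^\top$, lies in $\mathcal C_L$.

(iii) We have $c=\int\widetilde\sigma\,dW+c'$, where $\widetilde\sigma$ is bounded, càdlàg and $(\mathcal G_t)$-adapted, and $\sup_tE|c'_{t+u}-c'_t|=o(\sqrt u)$ as $u\to0$.

Part (iii) allows $c$ a bounded drift and compensated jumps dominated by a function in $L^2(\lambda)$.

## Appendix B. Derivation

### B.1. Preliminaries

Measure the size and the predictability of the noise at scale $H$ by
$$\mathsf a=H^{-1}\max_{i,\,m\le H}\|\Sigma_{i,m}\|_q,\qquad\mathsf p=H^{-1}\max_{i,\,m\le H}\|E_i\Sigma_{i,m}\|_2\le\mathsf a.$$
Throughout this appendix we assume A-X and
$$H^{-1/2}+\mathsf a\le C_0\sqrt h.\tag{B.1}$$
Three cases are treated together:
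$$\epsilon_H=h^{(1+\eta)/2}+\begin{cases}\mathsf p/\sqrt h&\text{general noise, }\ell=1,\\ \mathsf{ap}/h&\text{exogenous noise, }\ell=1,\\ \omega_n\sqrt h&\text{A-G, }H=\sqrt n,\ \ell=\ell_n.\end{cases}$$
In the third case (B.1) is automatic. Constants $C$ depend only on $d,L,r,g,\psi,\chi,C_0$ and $\omega(0)$. We write $x\lesssim y$ for $x\le C\ell^Cy$. For kernels of order one, the estimates below hold with $\ell=1$ in all three cases.

**I. A martingale inequality.** Suppose the $x_j$ are adapted, and each is centered given the $\sigma$-field $a$ steps earlier. Splitting into residue classes and using Burkholder's inequality gives, for $2\le p\le q$,
$$\Big\|\sum_jx_j\Big\|_p\le C\Big(a\sum_j\|x_j\|_p^2\Big)^{1/2}.\tag{B.2}$$

**II. Windows and blocks.** Window $j$ is the set $I_j$ of ticks with $|i/H-j|\le\ell+2$. Put $t_k=kT$, $t_k^-=t_k-T/2$ and $\mathcal H_k=\mathcal F_{t_k^-}$. We may assume $M\ge2\ell+6$ and $H\ge2\ell+3$. The windows of block $k$ then lie in the time interval $[t_k^-,t_{k+2}^-]$. In particular, $K_k$ is $\mathcal H_k$-measurable. Let
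$$\Psi_k=\sum_{j\ge kM}\psi(\cdot-j),\qquad w_k=\Psi_k-\Psi_{k+1},\qquad\bar c_k=T^{-1}\int w_k(t/h)c_t\,dt\in\mathcal C_L.$$

**III. A seminorm.** Let $[U]_j$ be the supremum of $|\sum_i\phi(i/H)\Delta_iU|$ over all $\phi$ supported in $[j-\ell-1,j+\ell+1]$ with $\|\phi\|_{C^3}\le1$. Applying this definition in each variable gives the pathwise bound
$$|Q_j(K;U,V)|\lesssim[U]_j[V]_j.\tag{B.3}$$
If $\Delta_iU$ is the $a$-th backward difference of a sequence $V$, with $a\le3$, summation by parts gives
$$[U]_j\le H^{-a}\sum_{i\in I_j}|V_i|.\tag{B.4}$$
With $a=1$ this yields $\|[X^c]_j\|_q\lesssim\sqrt h$. Also, $[U]_j$ is at most the total variation of $U$ on $I_j$.

**IV. Martingale approximation.** We use the resolvent form [22] of Gordin's decomposition. With $\varrho=H/(H+1)$, let
$$R_i=\sum_{m\ge1}\varrho^mE_i\varepsilon_{i+m}=(1-\varrho)\sum_{m\ge1}\varrho^mE_i\Sigma_{i,m}.$$
Then $E_{i-1}(\varepsilon_i+R_i)=R_{i-1}/\varrho$. Hence
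$$\varepsilon_i=D_i+\varepsilon_i',\qquad\varepsilon'_i=R_{i-1}-R_i+R_{i-1}/H,\tag{B.5}$$
where $D$ is a martingale difference sequence.

**Lemma 1.** *We have*
$$\|[D]_j\|_q+\|[\varepsilon']_j\|_q\lesssim\mathsf a,\qquad\|[\varepsilon']_j\|_2\lesssim\mathsf p.$$
*Over any $2H$ consecutive ticks, $\|(\sum|D_i|^2)^{1/2}\|_q\le CH\mathsf a$. In the third case, $\|R_i\|_2+\|D_i\|_2\le C$ and $\|[\varepsilon']_j\|_2\lesssim h\omega_n$.*

*Proof.* Cutting sums into pieces of length at most $H$ gives $\|\Sigma_{i,m}\|_q\le C(H+m)\mathsf a$ and $\|E_i\Sigma_{i,m}\|_2\le C(H+m)\mathsf p$. Therefore $\|R_i\|_q\le CH\mathsf a$ and $\|R_i\|_2\le CH\mathsf p$.

By (B.5), sums of $\varepsilon'$ or $D$ over $m$ ticks have $L^q$ norm at most $C(H+m)\mathsf a$. Those of $\varepsilon'$ have $L^2$ norm at most $C(H+m)\mathsf p$. Now apply (B.4) with $a=2$, and Burkholder's inequality for the square function.

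In the third case $H\mathsf p\le\omega(0)$, and $\|E_{l-m}R_l\|_2\le\omega(m)$. Take $m=\lceil n^{1/4}\rceil$ and apply (B.2) to $R_l-E_{l-m}R_l$. This shows that partial sums of $R$ within a window have $L^2$ norm $\lesssim H\omega(m)+\sqrt{mH}\lesssim H\omega_n$. Use (B.4) with $a=3$ for $R_{i-1}-R_i$, and with $a=2$ for $R_{i-1}/H$. The result is $\lesssim\omega_n/H=h\omega_n$. ∎

The next lemma is a nonstationary version of an inequality in [24].

**Lemma 2.** *If $\|\varepsilon_i\|_q\le\Lambda(1)$ and $\|E_i\Sigma_{i,m}\|_q\le\Lambda(m)$ for all $i,m$, then $\|\Sigma_{i,m}\|_q\le C\sqrt m\,\tau(m)$, with $C$ depending only on $d$ and $q$.*

*Proof.* Let $D^{(j)}$ be given by (B.5) with $H=2^j$. Concavity gives $\|R_i\|_q\le C\Lambda(2^j)$. So sums of $\varepsilon-D^{(j)}$ over at most $2^{j+1}$ ticks have norm at most $C\Lambda(2^j)$.

The same bound holds for sums of the martingale differences $D^{(j)}-D^{(j-1)}$ over at most $2^j$ ticks, where $D^{(-1)}=0$. By (B.2), their sums over $m\ge2^j$ ticks have norm at most $C\sqrt{m2^{-j}}\Lambda(2^j)$. Sum over $2^j\le m$ and add the last remainder $\varepsilon-D^{(j)}$. ∎

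### B.2. Properties of the block statistics: I. jumps

**Lemma 3.** *For any random kernel $K$ of order $\ell$,*
$$E|\mathrm{cl}\,Q_j(K;Y)-Q_j(K;Y-J)|\lesssim h^{(3+\eta)/2}.$$

*Proof.* Let $x=h^{1/2-\eta}$, so the clipping level is $x^2$. Let $Y'=Y-J$, and let $\mathcal V$ be the total variation of $J$ on the window. By A-X, $E(\mathcal V\wedge x)\lesssim hx^{1-r}$. By Lemma 1, $\|[Y']_j\|_q\lesssim\sqrt h$.

By (B.3), $|Q_j(K;Y)-Q_j(K;Y')|\lesssim\mathcal V(\mathcal V+[Y']_j)$. Hence
$$|\mathrm{cl}\,Q_j(K;Y)-\mathrm{cl}\,Q_j(K;Y')|\lesssim x(\mathcal V\wedge x)+x^2\mathbf 1\{[Y']_j>x\}.$$
The mean of the right side is $\lesssim hx^{2-r}+h^{1+\eta(q-2)}$. Removing the clipping from $Q_j(K;Y')$ costs at most $x^{2-q}E|Q_j(K;Y')|^{q/2}\lesssim h^{1+\eta(q-2)}$. Finally, $(\frac12-\eta)(2-r)\ge(1+\eta)/2$ and $\eta(q-2)\ge6/5$. ∎

### B.3. Properties of the block statistics: II. continuous part

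**Lemma 4.** *Let $K$ be an $\mathcal H_k$-measurable flat kernel with $K(0)=G$. Then*
$$\widehat Q_k(K)=\operatorname{tr}\big(G(T\bar c_k+e_{k+1}-e_k)\big)+\mathcal M_k(K)+\mathcal R_k(K).$$
*The symmetric matrices $e_k$ do not depend on $K$. The variable $\mathcal M_k$ is $\mathcal H_{k+2}$-measurable and centered given $\mathcal H_k$. Moreover*
$$\|e_k\|_4\le Ch,\qquad\|\mathcal M_k\|_4\lesssim\sqrt M\,h,\qquad E|\mathcal R_k|\lesssim T\epsilon_H.$$

*Proof.* By Lemma 3 we may drop the jumps and the clipping. Put $Y^0=X^c+D$.

*The main part.* After summation by parts in $D$, the statistic $Q_j(K;Y^0)$ is a quadratic form in the martingale differences $(\Delta_iX^c,D_i)$. Since $K(\pm1/H)=G$, its diagonal part is exactly
$$d_j(X^c,D)=\sum_i\psi_{ij}\,\Delta_iX^{c\top}G\Delta_iX^c-\sum_i(\psi_{i+1,j}-\psi_{ij})D_i^\top G\Delta_iX^c,\tag{B.6}$$
where $\psi_{ij}=\psi(i/H-j)$. No term is quadratic in $D_i$, which is why no model for the noise variance is needed.

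The off-diagonal part $m_j$ is centered given the past of window $j$. By (B.3), Lemma 1 and Cauchy–Schwarz, $\|m_j\|_4\lesssim h$. Let $\mathcal M_k=\sum_jm_j$, summed over the block, and apply (B.2).

The first term of (B.6), summed over the block, equals $T\operatorname{tr}(G\bar c_k)$ up to an $L^2$ error $C\sqrt{T/n}=CT(MH)^{-1/2}\le CT\epsilon_H$. The second term, with its sign, sums to $\operatorname{tr}(G(e_{k+1}-e_k))$, where $e_k$ is the symmetric part of
$$\sum_i\big\{\Psi_k((i+1)/H)-\Psi_k(i/H)\big\}D_i\Delta_iX^{c\top}.$$
This sum has at most $2H$ terms, with weights $O(1/H)$. Thus $\|e_k\|_4\le C\mathsf a\sqrt h\le Ch$.

*The drift.* Its seminorm is $\lesssim h$, so its square contributes $\lesssim h^2$ per window. In the cross terms with $Y^0$, freeze $b$ at $t_k^-$. Since $\|b_t-b_{t_k^-}\|_2\le CT^{1/4}$, this costs $\lesssim h^{3/2}T^{1/4}$ per window. The frozen cross terms are conditionally centered. By (B.2), their block sum is $\lesssim\sqrt M\,h^{3/2}$ in $L^2$. All these contributions are $\lesssim T\epsilon_H$ per block.

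*The remainder $\varepsilon'$.* By (B.3), every term containing $\varepsilon'$ has $L^1$ norm $\lesssim\sqrt h\,\|[\varepsilon']_j\|_2$. Lemma 1 settles the first and third cases.

In the exogenous case, the products of $\varepsilon'$ with $D$, with itself and with the drift are $\lesssim\mathsf{ap}+h^2$. The sequence $\varepsilon'$ is $\mathcal E_1$-measurable, and $X^c$ is a martingale for $(\mathcal G_t\vee\mathcal E_1)$. Hence $Q_j(K;X^c,\varepsilon')+Q_j(K;\varepsilon',X^c)$ is centered given the past of the window. Its $L^4$ norm is at most $Ch$, and we add it to $m_j$. ∎

Apply the lemma to the kernels $\chi F$, and put $\mu_k=T^{-1}\sum_F\mathcal M_k(\chi F)F$. Let $\Pi$ be the projection onto $\mathcal C_{2L}$. It is a contraction, and $|\Pi x-x|\le C|x-\bar c_k|^2$. Define $\mu'_k$ by
$$\bar c_k+\mu_k+\mu_k'=\Pi\big(\bar c_k+\mu_k+(e_{k+1}-e_k)/T\big).$$
Then $\widehat c_k=\bar c_k+\mu_k+\mu_k'+\mu_k''$, where
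$$\|\mu_k\|_4+\|\mu'_k\|_4\le CM^{-1/2},\qquad\|\mu_k'\|_2\le C/M,\qquad|\mu_k''|\le C,\qquad E|\mu_k''|\le C\epsilon_H.\tag{B.7}$$

### B.4. Structure and upper bounds

Let $\Gamma_k=\nabla^2g(c_{t^-_{k-4}})$ and
$$\mathcal L=\frac T2\sum_{k=5}^N\Big(\Gamma_k[\mu_{k-4},\bar c_k-\bar c_{k-2}]+\Gamma_k[\mu_{k-2},\bar c_k-\bar c_{k-4}]\Big).$$

**Lemma 5.** *$E\big|\widehat S-S(g)-\sum_k\mathcal M_k(K_k)-\mathcal L\big|\lesssim\epsilon_H$.*

*Proof.* Note that $M^{-3/2}\le T\le C\epsilon_H$. Put
$$\Phi(x,y,z)=g(x)+\operatorname{tr}\big(\nabla g(\tfrac{x+y}2)(z-x)\big).$$
By Lemma 4,
$$\widehat S=\sum_k\Big\{T\Phi(\widehat c_{k-4},\widehat c_{k-2},\bar c_k)+\operatorname{tr}\big(G_k(e_{k+1}-e_k)\big)+\mathcal M_k(K_k)+\mathcal R_k(K_k)\Big\}.$$

By (B.7), $\|G_k-G_{k-1}\|_2\le C(M^{-1/2}+\sqrt{\epsilon_H})$. After summation by parts, the $e_k$ terms therefore have $L^1$ norm at most
$$Ch+CM^{-1}(M^{-1/2}+\sqrt{\epsilon_H})\le C\epsilon_H.$$

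The function $\Phi$ is Lipschitz on $\mathcal C_{2L}^3$, so the $\mu''$ may be dropped. Taylor's formula gives
$$\Phi(z+x,z+y,z)=g(z)-\tfrac12\nabla^2g(z)[x,y]+O(|x|^3+|y|^3).$$
Take $z=\bar c_k$ and $x=\mu_{k-4}+\mu'_{k-4}+\bar c_{k-4}-\bar c_k$, and define $y$ likewise with $k-2$. Increments of $c$ over a time $O(T)$ are bounded and have second moment $O(T)$. With (B.7), each of the following has mean absolute value $O(T)$:

- the cubic remainder;
- the error from replacing $\nabla^2g(\bar c_k)$ by $\Gamma_k$;
- the products containing a $\mu'$;
- the product of the two increments of $\bar c$.

What remains is $T\sum_kg(\bar c_k)+\mathcal L-\frac T2\sum_k\Gamma_k[\mu_{k-4},\mu_{k-2}]$. The last summands are $\mathcal H_k$-measurable and centered given $\mathcal H_{k-2}$. By (B.2), that term has $L^2$ norm at most $C\sqrt T/M\le CT$.

Finally, expanding $g(c_t)$ around $\bar c_k$ gives $E|Tg(\bar c_k)-\int w_k(t/h)g(c_t)\,dt|\le CT^2$. The weights $w_k(t/h)$ sum to one outside a set of length $O(T)$. ∎

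For the basic estimator, (B.2) gives $\|\sum_k\mathcal M_k\|_2\le C\sqrt h$. Cauchy–Schwarz gives $E|\mathcal L|\le C\sqrt{T/M}=C\sqrt h$. So, under (B.1),
$$E|\widehat S(H)-S(g)|\le C\begin{cases}\sqrt h+\mathsf p/\sqrt h&\text{for general noise},\\ \sqrt h+\mathsf{ap}/h&\text{for exogenous noise}.\end{cases}\tag{B.8}$$

**Upper bound in Theorem 1.** From $\Lambda(2^j)\le2^j\Lambda(1)\wedge\Lambda(H)$ we get $\tau(H)^2\le C\Lambda(1)\Lambda(H)$. Hence either inequality in (3.2) implies $\tau(H)^2\le CH^2/n$, with $C$ now depending on $\Lambda(1)$.

Since $\mathsf a\le L\tau(H)/\sqrt H$ and $\tau\ge\Lambda(1)$, condition (B.1) holds. Since $\mathsf p\le\Lambda(H)/H$, the right side of (B.8) is at most $C\sqrt h$.

If $\Lambda(m)=o(m)$, then $H_n=o(n)$ and we are done. Otherwise $H_n\asymp n$ and a constant estimator suffices. ∎

**Upper bounds in Corollary 1.** Here $\mathsf p\le\mathsf a\le L/\sqrt H$. Take $H=n^{2/3}$ or $H=n^{3/5}$ in (B.8). ∎

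**Proof of Corollary 2.** We use Lepskii's method [19] on the powers of two in $[\sqrt n,2^{-10}n]$. Let $\widehat H$ be the smallest $H$ in this grid such that
$$|\widehat S(H)-\widehat S(H')|\le2\sqrt{H'/n}\,\log^2n\quad\text{for all grid points }H'\ge H.$$
Doubling $H$ multiplies the right sides of (3.2) by at most four, so (3.2) holds at all grid points $H'\ge H_n$. By Markov's inequality, with probability $1-O(1/\log n)$ each of them has error at most $\sqrt{H'/n}\log^2n$.

Let $H_*$ be the smallest such grid point, so $H_*\le CH_n$. On that event $\widehat H\le H_*$, and $\widehat S(\widehat H)$ has error at most $3\sqrt{H_*/n}\log^2n$. ∎

### B.5. Reduction to a martingale array

For the rest of Appendix B assume A-G and $H=\sqrt n$. For a kernel $K$ write
$$\mathbb K=\begin{pmatrix}K&K'\\-K'&-K''\end{pmatrix},\qquad\text{so that }\mathbb K(-x)=\mathbb K(x)^\top.$$

**Lemma 6.** *The following hold for $K=K_{\theta,G}$ and some $a>0$, uniformly in $\theta\in\Theta$ and bounded $G$.*

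*(a) $K$ is real and $C^1$, with $K(-x)=K(x)^\top$, $K(0)=G$ and $K'(0)=0$. On $x>0$ its derivatives of order at most three are continuous in $(x,\theta,G)$ and bounded by $Ce^{-2ax}$.*

*(b) $K^{[\ell]}$ is a flat kernel of order $\ell$ with value $G$ at zero. For $x>0$,*
$$|\mathbb K^{[\ell]}(x)-\mathbb K(x)|\le Ce^{-ax}\big(\mathbf 1\{x\le3/\ell\}+1/\ell\big).$$

*(c) If $\theta=\theta(\Omega)$, then $4\int_0^\infty\operatorname{tr}(\Omega\mathbb K\Omega\mathbb K^\top)\,dx=v(\theta,G)$.*

*Proof.* The Fourier transform $\widehat K=\frac12f^{-1}\dot ff^{-1}$ is Hermitian, satisfies $\widehat K(-u)=\overline{\widehat K(u)}$, and is $O(|u|^{-3})$. So $K$ is real, has the stated symmetry, is $C^1$, and has $K''\in L^2$. For every $\dot\theta_1$,
$$\operatorname{tr}\big(\dot c_1K(0)+\dot A_1K'(0)\big)=\frac1{2\pi}\int\operatorname{tr}(\dot f_1\widehat K)\,du=\operatorname{tr}(G\dot c_1).$$
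As $K(0)$ is symmetric and $K'(0)$ is antisymmetric, this identifies both.

The function $\widehat K$ is rational. By compactness of $\Theta$, its poles lie in a fixed compact subset of $\mathbb C\setminus\mathbb R$. For $x>0$ the integral in (4.3) can thus be taken over a fixed contour in the open upper half-plane. This proves (a).

Since $K'(0)=0$, the function $K^\sharp$ has a bounded weak second derivative. This gives (b) for $x\le3/\ell$. For larger $x$ use the mean value theorem and (a), noting that the cutoff acts only on $x\ge\ell/2$.

The Fourier transform of $\mathbb K$ is $p^*\widehat Kp$. By Parseval's identity, the left side in (c) is $\pi^{-1}\int\operatorname{tr}(f\widehat Kf\widehat K)\,du=\mathcal I_\theta(\dot\theta,\dot\theta)$. ∎

Define martingale differences on cells, bounded in $L^8$, by
$$Z_\nu=\binom{\Delta^{-1/2}(X^c_{\nu\Delta}-X^c_{(\nu-1)\Delta})}{\zeta_\nu-E^\nu\zeta_\nu}.$$
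Note that $\|E^\nu\zeta_\nu\|_2\le Cs^{-1/2}$. By A-G(ii), the càdlàg property and boundedness in $L^4$,
$$\Delta\sum_k\sum_{|\nu\Delta-t_k|\le5T}\Big(\big\|E^\nu Z_\nu Z_\nu^\top-\Omega_{t_k^-}\big\|_2+\Big\|E^\nu Z_\nu B_\nu^\top-\binom\sigma\beta_{t_k^-}\Big\|_2\Big)\to0.\tag{B.9}$$

Let $P_k=\{\nu:t_k<\nu\Delta\le t_{k+1}\}$ and $x_0=s/H=\Delta/h$. For $\nu\in P_k$ put
$$U_\nu=2\sqrt{x_0}\sum_{0<(\nu-\nu')x_0\le\ell}\mathbb K\big((\nu-\nu')x_0\big)Z_{\nu'},\qquad\xi_\nu=\sqrt\Delta\,Z_\nu^\top U_\nu.$$
We use two versions of this array. For the statistic $\mathcal M_k(K_k)$, the matrix $\mathbb K$ is built from the unflattened $K_{\widehat\theta_{k-4},G_k}$. For $\mathcal M_k(\chi F)$ it is built from $\chi F$. In both, Lemma 6(a) and (B.2) give $\|U_\nu\|_8\le C$ and $\|\xi_\nu\|_4\le C\sqrt\Delta$.

**Lemma 7.** *In both versions, uniformly in $k$,*
$$\Big\|\mathcal M_k-\sqrt h\sum_{\nu\in P_k}\xi_\nu\Big\|_2=o(\sqrt{Th}).\tag{B.10}$$
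*Moreover,*
$$T\sum_kE\big(|\widehat\theta_{k-4}-\theta_{t_k^-}|+|G_k-\nabla g(c_{t_k^-})|\big)\to0.\tag{B.11}$$

*Proof.* *Step 1: passing to cells.* Let $\widetilde X_i=X^c_{\Delta\lfloor i/s\rfloor}$. Let $\widetilde D_{\nu s}=\sqrt s(\zeta_\nu-E^\nu\zeta_\nu)$, with $\widetilde D_i=0$ at all other ticks. Put $\widetilde Y=\widetilde X+\widetilde D$.

By (B.5) and Lemma 1, the cell sums of $D-\widetilde D$ are martingale differences bounded in $L^2$. Sums of $D$ within a cell are $O(\sqrt s)$ in $L^2$. Also $\|X^c_{i/n}-\widetilde X_i\|_2\le C\sqrt\Delta$. So (B.4) gives
$$\|[Y^0-\widetilde Y]_j\|_2\lesssim\sqrt h\,(s^{-1/2}+\sqrt{x_0}).\tag{B.12}$$

For flat $K$, compare the diagonal parts $d_j(X^c,D)$ and $d_j(\widetilde X,\widetilde D)$ from (B.6). Freezing the weights on cells costs $Chx_0$ in $L^1$. Replacing $\widetilde D_{\nu s}$ by the cell sum of $D$ costs $Chs^{-1/2}$. The remaining difference is a sum of $O(1/x_0)$ martingale differences, each $O(\Delta)$ in $L^{3/2}$ by Hölder's inequality. By Burkholder's inequality its norm is $O(x_0^{-2/3}\Delta)=O(hx_0^{1/3})$.

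Let $\widetilde m_j$ be the off-diagonal part of $Q_j(K;\widetilde Y)$. With (B.3) and (B.12) we obtain $E|m_j-\widetilde m_j|\lesssim hn^{-3\epsilon}$ for some $\epsilon>0$. Two applications of (B.2) give $\|\widetilde m_j\|_4\lesssim h$. By interpolation, $\|m_j-\widetilde m_j\|_2\lesssim hn^{-\epsilon}$. Both variables are conditionally centered, so the block sum of their differences is $o(\sqrt M\,h)=o(\sqrt{Th})$ in $L^2$.

*Step 2: the coefficients.* For any kernel $K$, summation by parts gives
$$\sum_{j\in\text{block }k}Q_j(K;\widetilde Y)=\Delta\sum_{\nu,\nu'}Z_\nu^\top a_{\nu\nu'}Z_{\nu'},\qquad a_{\nu\nu'}=\begin{pmatrix}1&-\partial_y\\-\partial_x&\partial_x\partial_y\end{pmatrix}\big[w_k(x)K(x-y)\big].\tag{B.13}$$
Here $(x,y)=(\nu x_0,\nu'x_0)$, and the $\partial$ are forward difference quotients of step $1/H$.

The coefficients are $\lesssim1$ and vanish for $|x-y|>\ell+1$. Apart from $O(\ell/x_0)$ values of $\nu$ near the ends of the block,
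$$a_{\nu\nu'}+a_{\nu'\nu}^\top=\mathbf 1_{P_k}(\nu)\{2\mathbb K(x-y)+O(\ell^C/H)\}.$$

By (B.2) used twice, an off-diagonal form in $Z$ with $\mathcal H_k$-measurable coefficients, bounded by constants $\bar a_{\nu\nu'}$, has second moment at most $C\sum\bar a_{\nu\nu'}^2$. In second moment, the ends of the block thus cost $\lesssim h^2$, and the difference quotients cost $\lesssim Th/H^2$. Undoing the flattening costs $CTh(1/\ell+x_0)$, by Lemma 6(b). All three are $o(Th)$, which proves (B.10).

*Step 3: the pilots.* Let $K$ be one of the kernels of Section 3.1. By Lemmas 1 and 3 and (B.12), $\widehat Q_k(K)$ differs from (B.13) by $o(T)$ in $L^1$. The off-diagonal part is $O(\sqrt{Th})$. The diagonal part is $\Delta\sum_{P_k}\operatorname{tr}(\mathbb K(0)E^\nu Z_\nu Z_\nu^\top)$ up to $O(h+\sqrt{T\Delta})$. Finally,
$$\operatorname{tr}(\mathbb K(0)\Omega)=\operatorname{tr}\big(K(0)c+K'(0)A-K''(0)\gamma\big).$$
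Now (B.11) follows from (B.9), since projections are contractions. ∎

Write $v_t=v(\theta_t,\nabla g(c_t))$.

**Lemma 8.** *In the first version,*
$$\sum_kE\Big|\sum_{\nu\in P_k}E^\nu\xi_\nu^2-\int_{t_k}^{t_{k+1}}v_t\,dt\Big|\to0.\tag{B.14}$$
*In both versions, for uniformly bounded deterministic numbers $\phi_\nu$,*
$$\sum_kE\Big|\sum_{\nu\in P_k}\phi_\nu E^\nu\big(\xi_\nu\sqrt\Delta B_\nu\big)\Big|\to0.\tag{B.15}$$

*Proof.* We have $E^\nu\xi_\nu^2=\Delta U_\nu^\top(E^\nu Z_\nu Z_\nu^\top)U_\nu$. By (B.9), replace the middle matrix by $\Omega=\Omega_{t_k^-}$.

Next replace $U_\nu^\top\Omega U_\nu$ by its expectation given the past of the cells in $U_\nu$. By (B.2) this costs $CT\sqrt{\ell/M}$ per block. In that conditional expectation the cross terms vanish. Use (B.9) once more on the diagonal terms, together with the exponential bound on $\mathbb K$.

What is left on block $k$ is $T(1+o(1))$ times a Riemann sum for $4\int_0^\infty\operatorname{tr}(\Omega\mathbb K\Omega\mathbb K^\top)\,dx$. Lemma 6 and (B.11) give (B.14).

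For (B.15), replace $E^\nu Z_\nu B_\nu^\top$ by its $\mathcal H_k$-measurable approximation in (B.9). Then use $\|\Delta\sum_{P_k}\phi_\nu U_\nu\|_2\le CT\sqrt{\ell/M}$, which follows from (B.2). ∎

### B.6. Asymptotic negligibility

**Lemma 9.** *$E|\mathcal L|=o(\sqrt h)$.*

*Proof.* Consider $\Gamma_k[\mu_{k'},\bar c_k-\bar c_{k''}]$, where $\{k',k''\}=\{k-2,k-4\}$. The contribution of $c'$ to $\bar c_k-\bar c_{k''}$ is $o(\sqrt T)$ in $L^1$ and $O(\sqrt T)$ in $L^2$. It is thus $o(\sqrt T)$ in $L^{4/3}$, and is negligible by (B.7).

The Brownian contribution is $\int\phi_k\widetilde\sigma\,dW$, where
$$\phi_k(t)=T^{-1}\int_t^1(w_k-w_{k''})(u/h)\,du.$$
This function is bounded, $C/T$-Lipschitz and supported in $[t_{k-4}-h,t_{k+1}]$. Freeze $\widetilde\sigma$ at $t^-_{k-4}$, freeze $\phi_k$ on cells, and apply (B.10) to $\mu_{k'}$. By Cauchy–Schwarz, each step changes $\mathcal L$ by $o(\sqrt h)$ in $L^1$.

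There remain finitely many sums $\sqrt h\sum_k\kappa_kz_k$. Here $\kappa_k$ is bounded and $\mathcal H_{k-4}$-measurable, and for one coordinate $B^a$ of $B$,
$$z_k=\Big(\sum_{\nu\in P_{k'}}\xi_\nu\Big)\Big(\sum_\nu\phi_k(\nu\Delta)\sqrt\Delta B^a_\nu\Big).$$
By (B.15), $\sum_kE|E(z_k\mid\mathcal H_{k-4})|\to0$. Each $z_k$ is $\mathcal H_{k+2}$-measurable with $\|z_k\|_2\le CT$. So the centered parts sum to $O(\sqrt T)$ by (B.2). ∎

### B.7. Stable convergence in law

**Proof of Theorem 2 and Corollary 3.** Use the first version of $\xi$, set to zero outside blocks $5,\dots,N$. The errors in (B.10) are $\mathcal H_{k+2}$-measurable and centered given $\mathcal H_k$. Hence Lemmas 5, 7 and 9 give
$$n^{1/4}\big(\widehat S^*-S(g)\big)=\sum_\nu\xi_\nu+o_p(1).$$

The filtration depends on $n$, so we prove directly the conclusion of [17, Theorem IX.7.28]. Fix $y\in\mathbb R$ and define the bounded variables
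$$\mathcal X_\nu=\exp\Big(\mathrm iy\sum_{\nu'\le\nu}\xi_{\nu'}+\frac{y^2}2\int_0^{\nu\Delta}v_t\,dt\Big).$$
Up to an $L^1$ error $O(\Delta^{3/2})$,
$$\mathcal X_\nu-\mathcal X_{\nu-1}=\mathcal X_{\nu-1}\Big\{\mathrm iy\xi_\nu+\frac{y^2}2\Big(\int_{(\nu-1)\Delta}^{\nu\Delta}v_t\,dt-\xi_\nu^2\Big)\Big\}.$$
Sum over $\nu$. In the second-order term, replacing $\xi_\nu^2$ by $E^\nu\xi_\nu^2$ costs $O(\sqrt\Delta)$, and freezing $\mathcal X$ on blocks costs $O(\sqrt T)$. By (B.14), the terminal value of $\mathcal X$ is $1+\mathrm iy\mathcal J_n+o_{L^1}(1)$, where $\mathcal J_n=\sum_\nu\mathcal X_{\nu-1}\xi_\nu$ is bounded in $L^2$.

We claim that $E(\Upsilon\mathcal J_n)\to0$ for all $\Upsilon\in L^2(\mathcal G_1)$. For $\mathcal G_0$-measurable $\Upsilon$ the expectation is zero. By martingale representation [17, Theorem III.4.34], it remains to treat $\Upsilon=\Upsilon_0(\mathcal W_t-\mathcal W_{t'})$. Here $\Upsilon_0$ is bounded and $\mathcal G_{t'}$-measurable, and $\mathcal W$ is a coordinate of $W$ or a compensated Poisson process built from $\mathfrak p$.

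Up to two boundary cells,
$$E(\Upsilon\mathcal J_n)=\sum_{t'<\nu\Delta\le t}E\big\{\Upsilon_0\mathcal X_{\nu-1}\xi_\nu(\mathcal W_{\nu\Delta}-\mathcal W_{(\nu-1)\Delta})\big\}.$$
In the Poisson case, Hölder's inequality bounds each term by $C\Delta^{1/2}\Delta^{3/4}$. In the Brownian case, condition on the start of each cell, freeze $\mathcal X$ on blocks and use (B.15). This proves the claim.

Apply the claim to $\Upsilon e^{-y^2V(g)/2}$ with $\Upsilon$ bounded. We get
$$E\big(\Upsilon e^{\mathrm iy\sum_\nu\xi_\nu}\big)\to E\big(\Upsilon e^{-y^2V(g)/2}\big),$$
which is Theorem 2. Corollary 3 follows from (B.11) and the continuity of $v$. ∎

## Appendix C. Lower bounds

For Theorem 1 and Corollary 1 we construct two scalar models. Their variances differ by a quantity of order $\delta=\epsilon\sqrt h$, and the laws of the data are within total variation $1/2$. Here $\epsilon>0$ is a small constant, $H=H_n$, and $h$ is bounded.

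This suffices. Since $g$ is nonconstant, there is an interior point $\sigma\sigma^\top$ of $\mathcal C_L$ such that the first column $\sigma_1$ of $\sigma$ satisfies $\sigma_1^\top\nabla g(\sigma\sigma^\top)\sigma_1\ne0$. Append $d-1$ independent Brownian coordinates to each scalar model and multiply by $\sigma$. The two values of $S(g)$ then differ by at least a constant times $\delta$. In one of the two models, any estimator errs by at least half that distance with probability at least $1/4$.

The noises and their forecasts below are Gaussian. By Lemma 2, it is enough for (2.1) to show that $\|\varepsilon_i\|_2/\Lambda(1)$ and $\|E_i\Sigma_{i,m}\|_2/\Lambda(m)$ are uniformly small when $\epsilon$ is small. We use the concavity bound
$$(m\wedge H)\Lambda(H)/H\le\Lambda(m).\tag{C.1}$$

### C.1. General noise

The first model is $X=W$ with no noise. The second is a partial price adjustment model, as in [3]:
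$$X=(1+\delta)W,\qquad\varepsilon_i=-\delta U_{i/n},\qquad U_t=\int_0^te^{-(t-u)/h}\,dW_u.$$
Its observations are samples of $W_t+\delta h^{-1}\int_0^tU_u\,du$. By Girsanov's theorem, the Kullback–Leibler divergence from the first model is at most
$$\frac{\delta^2}{2h^2}\int_0^1EU_t^2\,dt\le\frac{\delta^2}{4h}=\frac{\epsilon^2}4.$$
Pinsker's inequality bounds the total variation.

Further, $\|\varepsilon_i\|_2\le\epsilon h$ and $|E_i\Sigma_{i,m}|\le(m\wedge H)|\varepsilon_i|$. Minimality of $H_n$ gives $h\le4\Lambda(H)/H$. With (C.1) this verifies (2.1), and proves the lower bound for general noise.

The variance of $\Sigma_{i,m}$ is at most $C\epsilon^2h^2Hm$. For $H=n^{2/3}$ this equals $C\epsilon^2m$, which gives the lower bound $n^{-1/6}$ in Corollary 1.

Adding the same independent white noise to both models cannot increase the divergence. Do so with $H=R\sqrt n$. The forecasts are then bounded, the limiting $\Omega$ is the same in both models, and $\delta=\epsilon\sqrt R\,n^{-1/4}$ with $R$ arbitrary. This justifies the first sentence of Section 6.2.

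### C.2. Exogenous noise

We imitate extra volatility by an autoregression, and hide that autoregression under a background noise so that it is hard to forecast.

Normalize spectral densities so that the variance is their mean over $\vartheta\in[-\pi,\pi]$. Put $w=1-e^{-\mathrm i\vartheta}$ and $\alpha_x=1/(1+xw)$. This is the transfer function of an AR(1) process with coefficient $x/(x+1)$ and variance $1/(2x+1)$. The forecast of the sum of its next $m$ values is its current value times a factor at most $m\wedge x$. Also,
$$|\alpha_x|^2=\frac1{1+x(x+1)|w|^2},\qquad\operatorname{Re}\frac{\alpha_x}{\alpha_H}=1+(H-x)\operatorname{Re}\frac w{1+xw}\ge1\quad(x\le H).\tag{C.2}$$

*The background.* By concavity there are $\lambda_j\ge0$, for $1\le2^j\le H$, such that $\sum_j\lambda_j(m\wedge2^j)\le\Lambda(m)$, with equality at $m=1,2,4,\dots,H$. They are the drops in slope of the piecewise linear interpolant that vanishes at zero and is constant after $H$. Consequently
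$$\tau(H)=\sum_j2^{j/2}\lambda_j\sum_{1\le2^i\le H}2^{-|i-j|/2}\le6\sum_j2^{j/2}\lambda_j.$$

Let $\varepsilon^\circ$ be stationary Gaussian with transfer function $\sqrt\epsilon\sum_j2^{j/2}\lambda_j\alpha_{2^j}$. Its standard deviation is at most $\sqrt\epsilon\Lambda(1)$, and its forecasts have norm at most $\sqrt\epsilon\Lambda(m)$. By (C.2), its spectral density satisfies
$$f^\circ\ge\epsilon\,\tau(H)^2|\alpha_H|^2/36.$$

*The two models.* Let $\varepsilon^+$ be an independent Gaussian AR(1) process with spectral density $f^+=\delta n^{-1}H(H+1)|\alpha_H|^2$. Its variance is at most $\delta h$. Take
$$X=X_0+W,\quad\varepsilon=\varepsilon^\circ+\varepsilon^+\qquad\text{and}\qquad X=X_0+\sqrt{1+\delta}\,W,\quad\varepsilon=\varepsilon^\circ.$$
In each model, $(\mathcal E_t)$ is the filtration generated by the total noise $\varepsilon$.

*Membership.* Only the first model needs checking. Conditioning first on the pasts of both components gives
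$$\|E_i\Sigma_{i,m}\|_2\le\sqrt\epsilon\Lambda(m)+(m\wedge H)\|E_i\varepsilon_i^+\|_2.$$
The last norm can only increase if we condition on the whole two-sided sequence $\varepsilon$. So
$$\|E_i\varepsilon_i^+\|_2\le\Big(\frac1{2\pi}\int\frac{(f^+)^2}{f^\circ+f^+}\Big)^{1/2}\le\frac{12\sqrt\epsilon\,H^2}{n^{3/2}\tau(H)}\le96\sqrt\epsilon\,\frac{\Lambda(H)}H.$$
The last step uses $H^3\le8n^{3/2}\tau(H)\Lambda(H)$, which follows from minimality of $H_n$. Now apply (C.1).

*Indistinguishability.* Let $V_0,V_1$ be the covariance matrices of the observed increments in the two models. Then $V_0\succeq I/n$. By (C.2), $V_1-V_0$ is the Toeplitz matrix with symbol
$$\delta/n-|w|^2f^+=\delta n^{-1}|\alpha_H|^2\ge0.$$
The Kullback–Leibler divergence is therefore at most
$$\tfrac14\big|V_0^{-1/2}(V_1-V_0)V_0^{-1/2}\big|^2\le\frac{\delta^2n}{8\pi}\int|\alpha_H|^4\le\frac{\epsilon^2}8.$$
Take $X_0$ Gaussian with a very large variance. Then including $Y_1$ increases the total variation distance by arbitrarily little. This completes the proof of Theorem 1.

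For Corollary 1 take $\varepsilon^\circ=0$ and $H=n^{3/5}$. Then $f^+\le2\epsilon$, so $\operatorname{Var}\Sigma_{i,m}\le2\epsilon m$. The same divergence bound gives the rate $n^{-1/5}$. ∎

### C.3. Proof of Theorem 3

The vector $(\sqrt n\Delta_iX,\varepsilon_i)_{i\le n}$ has a block diagonal covariance matrix $\boldsymbol\Omega+zn^{-1/4}\dot{\boldsymbol\Omega}$. With $Y_0=0$, the data $(\sqrt n\Delta_iY)_i$ are its image under $\mathbf L=(I,\mathbf D)$, where $\mathbf D$ is $\sqrt n$ times the difference operator.

Let $\mathbf E=\boldsymbol\Omega^{-1/2}\dot{\boldsymbol\Omega}\boldsymbol\Omega^{-1/2}$, which is bounded in operator norm. Let $\mathbf P$ be the orthogonal projection onto the range of $\boldsymbol\Omega^{1/2}\mathbf L^\top$. Under $P_0^n$, the log-likelihood ratio is
$$\frac12\sum_i\Big\{\frac{a_i}{1+a_i}N_i^2-\log(1+a_i)\Big\},$$
where the $N_i$ are independent standard normal and the $a_i$ are the eigenvalues of $zn^{-1/4}\mathbf{PEP}$. Since $\max_i|a_i|\to0$, local asymptotic normality follows from Lyapunov's theorem once we show
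$$\tfrac12n^{-1/2}|\mathbf{PEP}|^2\to V(g).\tag{C.3}$$

Cut the sample into stretches of length $n'\asymp n^{3/4}$, and take differences cyclically within each. This changes $O(n^{1/4})$ rows of $\mathbf L$. It therefore changes $\mathbf P$ by a matrix of rank $O(n^{1/4})$, and $|\mathbf{PEP}|$ by $O(n^{1/8})=o(n^{1/4})$.

The stretches now decouple. Each contributes
$$\big|\mathbf V^{-1/2}\mathbf L\dot{\boldsymbol\Omega}\mathbf L^\top\mathbf V^{-1/2}\big|^2,\qquad\text{where }\mathbf V=\mathbf L\boldsymbol\Omega\mathbf L^\top\succeq(I+\mathbf{DD}^\top)/L.$$
Thus $\mathbf V^{-1/2}$ and $\mathbf V^{-1/2}\mathbf D$ are bounded in operator norm, and
$$|\mathbf V^{-1/2}|^2\le C\sum_{j<n'}\{1+4n\sin^2(\pi j/n')\}^{-1}\le Cn'/\sqrt n.$$

The lower right block of $\dot\Omega$ vanishes, so the contribution is at most $C\|\dot{\boldsymbol\Omega}\|_{\rm op}^2\,n'/\sqrt n$. Applying this bound to differences shows that freezing $\dot\Omega$ on the stretch changes the contribution by $o(n'/\sqrt n)$. Freezing $\Omega$ multiplies $\mathbf V$ by $1+o(1)$ in the order of quadratic forms, so it multiplies the contribution by $1+o(1)$.

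With frozen coefficients, the discrete Fourier transform turns the contribution into
$$\sum_{-n'/2<j\le n'/2}\operatorname{tr}\big[\{(p_j\Omega p_j^*)^{-1}p_j\dot\Omega p_j^*\}^2\big],\qquad p_j=\big(I,\sqrt n(1-e^{-2\pi\mathrm ij/n'})I\big).$$
This is a Riemann sum in $u=2\pi j\sqrt n/n'$, whose mesh tends to zero. Its terms are dominated by $C/(1+u^2)$ and converge to $\operatorname{tr}\{(f^{-1}\dot f)^2\}$, uniformly over the stretches and over bounded $u$. It therefore equals $2n'n^{-1/2}(v_t+o(1))$. Summing over the stretches proves (C.3).

By (4.2),
$$n^{1/4}(S_z-S_0)\to z\int_0^1\operatorname{tr}(\nabla g(c_t)\dot c_t)\,dt=zV(g).$$
The Hájek–Le Cam minimax theorem [27, Theorem 3.11.5] now gives the lower bound, with variance $V(g)^2/V(g)=V(g)$.

Under $P_z^n$ the coefficients depend on $n$, but they are deterministic, uniformly Lipschitz and uniformly convergent. The noise satisfies A-G(i) with $\omega=0$. Beyond bounds that are uniform in the model, Appendix B uses only (B.9) and A-G(iii). Here (B.9) holds with the same limit $\Omega$ for every $z$, and A-G(iii) holds uniformly in $n$ with $\widetilde\sigma=0$. So the proof of Theorem 2 applies with centering $S_z$. ∎
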